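\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Prescribed local dimensions]{Self-similar measures with prescribed local dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inverse problem of multifractal analysis for self-similar measures on the line. If $A\subseteq(1,\infty)$ has a least and a greatest element, we prove that $\{1\}\cup A$ is the set of local dimensions of a self-similar measure if and only if $A$ is analytic. Thus every compact set occurs, and so do sets that are not Borel.

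We also characterize the multifractal spectra. For $1<a<b<\infty$, a function on $(a,b)$ is the restriction of the spectrum of a self-similar measure with a continuous density if and only if it is upper semianalytic and its supremum is less than one.

The measures are equicontractive, have regular probabilities and are supported on an interval. They belong to one-parameter families whose members with rational parameter are of finite type. The same spectra are also obtained from systems with exponential separation.
\end{abstract}

\maketitle

\section{Introduction}

Under the open set condition, the local dimensions of a self-similar measure fill a closed interval. The multifractal spectrum, which records the Hausdorff dimension of the set of points with a given local dimension, is then a concave function given by an explicit formula (see \cite{Fa}).

Overlaps can destroy both properties. Hu and Lau \cite{HL} found an isolated local dimension for a convolution power of the Cantor measure, and further examples, including non-concave spectra, were given by Shmerkin \cite{Sh1} and Testud \cite{Te}. Hare, Hare and Matthews \cite{HHM} explained such phenomena for equicontractive measures of finite type with regular probabilities and an interval as support. They attached a closed interval of local dimensions to each positive loop class of a finite graph. When all maximal loop classes are positive, the set of local dimensions is therefore a finite union of closed intervals. They also exhibited a measure whose only local dimensions are $1$ and $1+\log2/\log3$. This theory was developed further in \cite{HHN,Ru}. Under the weaker hypothesis of weak separation, Feng and Lau \cite{FL} proved the multifractal formalism on a suitable open set.

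Outside these classes, most of what is known concerns the small local dimensions. Feng \cite{F} showed, without any separation, that the formalism holds at each $q\geq1$ where the $L^q$-spectrum is differentiable. Under exponential separation, the dimension of the measure and its $L^q$-spectrum for $q>0$ were found in \cite{Ho,Sh2,BF}. The dimension is now known to be determined by the exact overlaps in general \cite{KK,OA}. The large local dimensions are much less understood, even for Bernoulli convolutions \cite{JSS}. In particular, we know of no earlier example of a self-similar measure whose set of local dimensions is not a finite union of closed intervals.

In this paper we show that, in the range above one, self-similarity imposes essentially no structure. The set of local dimensions of any measure is analytic, that is, a projection of a Borel set. We prove the converse: \emph{if $A\subseteq(1,\infty)$ is analytic and has a least and a greatest element, then there is a self-similar measure whose set of local dimensions is exactly $\{1\}\cup A$} (Corollary \ref{cor:sets}). For instance, $A$ can be a Cantor set, the set of rationals in $[2,3]$, or a set that is not Borel.

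The dimensions of the level sets can be prescribed as well. The spectrum $F$ of any measure is upper semianalytic, meaning that the sets $\{F>c\}$ are analytic. We prove that, \emph{for $1<a<b<\infty$, the functions on $(a,b)$ that arise as spectra of self-similar measures with a continuous density are exactly the upper semianalytic functions with supremum less than one} (Corollary \ref{cor:spectra}). In particular, every Borel function with values in $[0,\gamma]$, $\gamma<1$, arises.

Our measures satisfy all the standing assumptions of \cite{HHM} other than finite type, and their local dimension exists at every point of the support. Once $a$, $b$ and $\gamma$ are fixed, they form a single family $\mu_\tau$ in which only a translation parameter $\tau$ varies. For rational $\tau$ the measure is of finite type. Exact overlaps are not the cause of the phenomenon, since the prescribed spectrum survives a perturbation that produces exponential separation (Theorem \ref{thm:esc}).

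The idea of the proof is to use overlaps as tests. The density of $\mu_\tau$ vanishes at a point only if \emph{every} coding of that point avoids a large open set. We arrange that each occurrence of a certain digit of $x$ starts a new coding, which follows the remaining digits of $x$ added to the digits of $\tau$. This coding runs a finite automaton on the two sequences, and it enters the open set if the automaton rejects them. The single number $\tau$ can thus impose infinitely many constraints on the zeros of the density, and we use them to make the zeros follow a parametrization of a given analytic set.

Several ingredients have precedents. Points with few codings were used to produce large local dimensions in \cite{JSS}. Our way of obtaining a continuous density is a variant of the sum rule for refinement equations with non-negative masks \cite{CDM}. Specially chosen translation parameters have been used to build self-similar systems with other unusual properties in \cite{Bak,BK,BB}. Measures with prescribed spectra were constructed by Barral \cite{Bar} and by Buczolich and Seuret \cite{BS}, but those measures are not self-similar.

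Section \ref{sec:term} contains terminology and the necessary conditions. The measures $\mu_\tau$ are defined in Section \ref{sec:family}, and the zeros of their densities are described in Section \ref{sec:exc}. In Section \ref{sec:main} we choose $\tau$ and prove the main theorem. Exponential separation is treated in Section \ref{sec:esc}.

\section{Terminology and necessary conditions}\label{sec:term}

\subsection{Self-similar measures}

Given finitely many contracting similarities $S_j$ of $\mathbb R$ and probabilities $p_j>0$, the associated self-similar measure is the probability measure satisfying $\mu=\sum_j p_j\,\mu\circ S_j^{-1}$. The systems we construct have the form
\[
S_d(x)=\frac{x+d}{R},\qquad d\in\mathcal D,
\]
where $R\geq2$ is an integer and $\mathcal D$ is a finite set of real numbers, called \emph{digits}. For these,
\begin{equation}\label{eq:ball}
\mu(B(x,r))=\sum_{d\in\mathcal D}p_d\,\mu(B(Rx-d,Rr)).
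\end{equation}
As in \cite{HHM}, the probabilities are \emph{regular} if the least and the greatest digit both have the minimal probability. We call $Rx-d$ a \emph{child} of $x$. The \emph{descendants} of $x$ are $x$, its children, their children, and so on.

\begin{definition}
The \textbf{local dimension} of $\mu$ at $x\in\operatorname{supp}\mu$ is
\[
\dim\mu(x)=\lim_{r\to0^+}\frac{\log\mu(B(x,r))}{\log r},
\]
when the limit exists. The upper limit is denoted $\overline{\dim}\,\mu(x)$. We put
\[
E_\mu(\alpha)=\{x\in\operatorname{supp}\mu:\dim\mu(x)=\alpha\},\qquad F_\mu(\alpha)=\dim_H E_\mu(\alpha),
\]
where the empty set has dimension $-\infty$. The function $F_\mu$ is the \textbf{spectrum} of $\mu$, and $\{\alpha:E_\mu(\alpha)\neq\emptyset\}$ is its \textbf{set of local dimensions}.
\end{definition}

We will use the following standard facts.
\begin{itemize}
\item A point lies in $\operatorname{supp}\mu$ if and only if it begins a bounded infinite sequence in which each term is a child of the previous one.
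\item For each $r>0$, $\inf\{\mu(B(x,r)):x\in\operatorname{supp}\mu\}>0$.
\item If $y\in\operatorname{supp}\mu$ is a descendant of $x$, then $\overline{\dim}\,\mu(x)\leq\overline{\dim}\,\mu(y)$.
\item If $d$ is the least or the greatest digit, then $d/(R-1)$ is the corresponding extreme point of the support, and the local dimension there is $-\log p_d/\log R$.
\end{itemize}

\subsection{Analytic sets}

A subset of $\mathbb R^n$ is \emph{analytic} if it is empty or a continuous image of $\mathbb N^{\mathbb N}$, where $\mathbb N=\{0,1,2,\dots\}$. Borel sets and their projections are analytic. The class is closed under countable unions and intersections, products and continuous preimages, and it contains sets that are not Borel. See \cite[Section 14]{Ke}.

\begin{definition}
A function $F$ from an interval to $[0,1]\cup\{-\infty\}$ is \textbf{upper semianalytic} if $\{\alpha:F(\alpha)>c\}$ is analytic for every real $c$.
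\end{definition}

For example, a function that is Borel on an analytic set and equal to $-\infty$ elsewhere is upper semianalytic. The next proposition is routine. For measurability results of this kind, see \cite{MM}.

\begin{proposition}\label{prop:nec}
Let $\mu$ be a probability measure on $\mathbb R$ with compact support $K$.
\begin{enumerate}
\item The set of local dimensions of $\mu$ is analytic, and $F_\mu$ is upper semianalytic.
\item If $\mu$ is self-similar and has a continuous density, then $\sup_{\alpha>1}F_\mu(\alpha)<1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The set $\{(\alpha,x):x\in E_\mu(\alpha)\}$ is Borel. Its projection is the set of local dimensions, which equals $\{F_\mu>c\}$ for all $c<0$.

Let $c\geq0$. We use Frostman's lemma for Borel sets \cite[Chapter 8]{Ma} and the mass distribution principle. They show that $F_\mu(\alpha)>c$ if and only if there are a rational $s>c$, an integer $k$ and a probability measure $\nu$ on $K$ such that $\nu(E_\mu(\alpha))>0$ and $\nu(I)\leq k|I|^s$ for all open intervals $I$. For fixed $s$ and $k$, the last condition defines a weakly compact set of measures. The map $(\alpha,\nu)\mapsto\nu(E_\mu(\alpha))$ is Borel \cite[Theorem 17.25]{Ke}. Hence $\{F_\mu>c\}$ is a countable union of projections of Borel sets.

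(2) Let $f$ be the density, and let $I$ be an open interval on which $f>0$. The identity $f=\sum_jp_j|S_j'|^{-1}f\circ S_j^{-1}$ holds everywhere, by continuity. So $f>0$ on $S(I)$ for every composition $S$ of the maps $S_j$. For $x\in K$ and $0<r<1$, there is such an $S$ with $S(K)\subseteq B(x,r)$ and with contraction ratio comparable to $r$. Thus $\{x\in K:f(x)=0\}$ is uniformly porous and has dimension less than one. This set contains $E_\mu(\alpha)$ for every $\alpha>1$.
\end{proof}

\section{The measures $\mu_\tau$ and their densities}\label{sec:family}

\begin{notation}
For the rest of the paper, fix $1<a\leq b<\infty$ and $0\leq\gamma<1$. Choose an integer $N\geq2$ so large that $R=24(11N+12)$ satisfies
\begin{equation}\label{eq:R}
R^{a-1}\geq24\qquad\text{and}\qquad\gamma_0:=\frac{\log N}{\log R}\geq\gamma .
\end{equation}
Put $v=R^{-a}$ and $w=R^{-b}$, so that $w\leq v\leq 1/(24R)$.
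\end{notation}

Our measures will be supported on $[0,12]$. The ten inner unit intervals will represent the states of an automaton.

\subsection{States and transitions}

The \emph{states} are the integers $1,\dots,10$. We name them
\[
M_i=i,\quad B_i=4+i\quad(1\leq i\leq4),\qquad C=9,\qquad H=10,
\]
and read the index $i$ modulo $4$. The $M_i$ are the \emph{main states}. The other six are the \emph{checking states}.

A \emph{letter} is a pair of integers $(s,t)$ with $0\leq s\leq N$ and $0\leq t\leq10$. It is a \emph{marker} if $s=0$. Its \emph{code} is
\[
c(s,t)=24(1+11s+t).
\]
The codes are distinct multiples of $24$ in $[24,R-24]$. Each $t\geq1$ can be written uniquely as $t=1+i+5j$ with $0\leq i\leq4$ and $j\in\{0,1\}$. We call $i$ the \emph{type} of $t$ and $j$ its \emph{flag}.

The \emph{transitions} from a state $k$ to a state $k'$ are the following.
\begin{enumerate}
\item[(T1)] $M_i\to M_{i+1}$ on the letter $(0,0)$.
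\item[(T2)] $M_i\to M_i$ on the letter $(1,0)$ if $i$ is odd, and on all the letters $(1,0),\dots,(N,0)$ if $i$ is even.
\item[(T3)] $k\to k$ on $(s,t)$, if $k$ is a checking state and $s,t\geq1$.
\item[(T4)] On a marker $(0,t)$ with $t\geq1$: $B_i\to C$ if $t$ has type $i$; $C\to H$ if $t$ has flag $1$; and $H\to H$ always.
\end{enumerate}
There is at most one transition from a given state on a given letter. We say that $k$ \emph{accepts} an infinite sequence of letters if that sequence labels a path of transitions starting at $k$.

To a transition from $k$ on $(s,t)$ we attach the \emph{special integer} $m=Rk+c(s,t)$ and the \emph{special interval}
\[
I_m=\Big(\frac mR,\frac{m+1}R\Big)\subseteq(k,k+1).
\]
Different transitions have different special integers. These integers are multiples of $24$, lie in $[R+24,11R-24]$, and are at distance at least $24$ from every multiple of $R$.

\subsection{Digits and probabilities}

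Let $0<\tau<1$. The set $\mathcal D$ consists of four kinds of digits.
\begin{enumerate}
\item[(D1)] \emph{Transition digits.} For each transition $k\to k'$ with special integer $m$, we include $m-k'$. Its probability is $v$ if $k\in\{M_1,M_2\}$, and $w$ otherwise.
\item[(D2)] \emph{Branching digits.} For each of the four transitions $M_i\to M_{i+1}$, with special integer $m=RM_i+24$, we also include $m-B_{i+1}-\tau$, with probability $w$.
\item[(D3)] \emph{Balancing digits.} We include $e-\tau$ for each $e\in\{1,\dots,R\}\setminus\{16,17,18,19\}$, with probability $w$.
\item[(D4)] \emph{Fillers.} We include every integer $d\in[0,12(R-1)]$ for which $[d,d+11]$ contains no special integer.
\end{enumerate}
The digits in (D2) and (D3) are the numbers $e-\tau$, where $e$ runs through a complete system of residues modulo $R$.

The integers $1,\dots,R+1$ are fillers, and we call them \emph{heavy}. Every other filler has probability $w$. The probabilities of the heavy digits are determined by requiring $p_1=p_{R+1}$ and
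\begin{equation}\label{eq:sumrule}
\sum_{d\in\mathcal D\cap(r+R\mathbb Z)}p_d=\frac1R-w\qquad\text{for every }r\in\mathbb Z .
\end{equation}
Each residue class contains at most $11$ digits that are not heavy, and $1/R-12v\geq1/(2R)$. Hence
\begin{equation}\label{eq:heavy}
p_d\geq\frac1{4R}\geq v\qquad\text{for every heavy }d .
\end{equation}
The probabilities sum to $R(1/R-w)+Rw=1$, and they do not depend on $\tau$.

\begin{notation}
We write $\mu_\tau$ for the self-similar measure with these digits and probabilities.
\end{notation}

The extreme digits are $0$ and $12(R-1)$, and both have the minimal probability $w$. Thus the probabilities are regular, $\operatorname{supp}\mu_\tau\subseteq[0,12]$, and
\begin{equation}\label{eq:ends}
\dim\mu_\tau(0)=\dim\mu_\tau(12)=b .
\end{equation}

\subsection{The density}

\begin{definition}
A point $x$ is \textbf{plain} if $12\leq Rx\leq12(R-1)$ and $|Rx-m|\geq12$ for every special integer $m$.
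\end{definition}

\begin{lemma}\label{lem:plain}
If $x$ is plain, then every integer $d$ with $0<Rx-d<12$ is a filler.
\end{lemma}

\begin{proof}
We have $0\leq Rx-12<d<Rx\leq12(R-1)$. A special integer in $[d,d+11]$ would lie strictly between $Rx-12$ and $Rx+11$.
\end{proof}

\begin{proposition}\label{prop:density}
For every $\tau\in(0,1)$, the measure $\mu_\tau$ has a continuous density $f$. Moreover, $f(x)>0$ whenever $x$ has a plain descendant.
\end{proposition}

\begin{proof}
Let $X$ be the space of continuous functions on $\mathbb R$ that vanish outside $[0,12]$. For $g\in X$, put
\[
Pg(x)=\sum_{k\in\mathbb Z}g(x+k),\qquad Tg(x)=R\sum_{d\in\mathcal D}p_d\,g(Rx-d).
\]
Then $T$ maps $X$ to itself. The norm $\|g\|=\sup_xP|g|(x)$ is equivalent to the supremum norm. Grouping the digits by residue class and using \eqref{eq:sumrule}, we obtain
\begin{equation}\label{eq:PT}
PTg(x)=(1-Rw)\,Pg(Rx)+Rw\,Pg(Rx+\tau).
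\end{equation}
So $T$ preserves the closed set $X_1=\{g\in X:g\geq0,\ Pg=1\}$. This set contains the tent function on $[0,2]$.

Let $h$ be a difference of two elements of $X_1$, so that $Ph=0$. Given $x$, choose $y\in x+\mathbb Z$ with $12\leq Ry<R+12$. The point $y$ is plain. By Lemma \ref{lem:plain}, every integer $d$ with $h(Ry-d)\neq0$ is a digit, and so has probability at least $w$. Subtracting $Rw\,Ph(Ry)=0$ from $Th(y)$ gives
\[
|Th(y)|\leq T|h|(y)-Rw\,P|h|(Rx).
\]
At the other points of $x+\mathbb Z$ we use $|Th|\leq T|h|$. Together with \eqref{eq:PT}, this yields
\[
P|Th|(x)\leq(1-2Rw)\,P|h|(Rx)+Rw\,P|h|(Rx+\tau)\leq(1-Rw)\|h\| .
\]
Hence $T$ has a fixed point $f\in X_1$. The measure $f\,dx$ is a probability measure satisfying the self-similarity relation, so it equals $\mu_\tau$.

If $x$ is plain, Lemma \ref{lem:plain} gives $f(x)=Tf(x)\geq Rw\,Pf(Rx)=Rw>0$. Finally, $f(x)\geq Rp_df(Rx-d)$ for all $x$ and $d$, so positivity passes from any descendant of $x$ to $x$.
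\end{proof}

\section{Exceptional points and their local dimensions}\label{sec:exc}

\subsection{Points with a plain descendant}

\begin{lemma}\label{lem:escape}
If $x\in(0,12)$ lies in no special interval, then $x$ has a plain descendant.
\end{lemma}

\begin{proof}
Note first that a point $y$ with $12\leq Ry\leq12(R-1)$ is plain if $y\leq1$, if $y\geq11$, or if $y$ is within $12/R$ of an integer.

Suppose $0<x\leq1$. Using the digit $0$ repeatedly, we may assume $1/R<x\leq1$. If $Rx\geq12$, then $x$ is plain. Otherwise $Rx=d+y$ with $d\in\{1,\dots,11\}$ and $0<y\leq1$, and both $y$ and $d+y$ are children of $x$. If $Ry\geq12$, then $y$ is plain. If not, then $d+y$ is plain.

The case $11\leq x<12$ is the reflection of this one under $x\mapsto12-x$. It uses the fillers $12(R-1)-d$ for $0\leq d\leq11$.

Now let $1<x<11$, and assume $x$ is not plain. Then $|Rx-m|<12$ for some special integer $m$. There are three cases.
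\begin{itemize}
\item If $Rx>m+1$, put $d=\lceil Rx\rceil-1$. Then $[d,d+11]\subseteq(m,m+24)$, so $d$ is a filler, and $Rx-d\in(0,1]$.
\item If $Rx<m$, put $d=\lfloor Rx\rfloor-11$. Then $[d,d+11]\subseteq(m-24,m)$, so $d$ is a filler, and $Rx-d\in[11,12)$.
\item If $Rx$ is $m$ or $m+1$, the transition digit $m-k'$ gives the child $k'$ or $k'+1$, which is plain.
\end{itemize}
In the first two cases we finish by the previous paragraphs.
\end{proof}

\subsection{Exceptional points}

Let $x\in I_m$. The \emph{designated digits} for $x$ are the transition digit belonging to $m$ and, if there is one, the branching digit belonging to $m$. They produce the \emph{transition child} and the \emph{branching child} of $x$, which we call its \emph{designated children}. Designated children lie in $(1,11)$.

\begin{definition}
A point is \textbf{exceptional} if it lies in a special interval, and so does every point obtained from it by repeatedly passing to designated children. We write $Z$ for the set of exceptional points.
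\end{definition}

\begin{corollary}\label{cor:one}
The support of $\mu_\tau$ is $[0,12]$, and $\dim\mu_\tau(x)=1$ for all $x\in(0,12)\setminus Z$.
\end{corollary}

\begin{proof}
A point of $(0,12)\setminus Z$ has a descendant in $(0,12)$ that lies in no special interval. By Lemma \ref{lem:escape} and Proposition \ref{prop:density}, the continuous density is positive at that point. A point of $Z$ begins a bounded infinite sequence of children, so it also belongs to the support.
\end{proof}

From now on we assume that
\begin{equation}\label{eq:tau}
\tau=24\sum_{j=1}^\infty t_jR^{-j},\qquad t_j\in\{1,\dots,10\}.
\end{equation}
Since $R>241$, this number lies in $(0,1)$. For a state $k$ and a sequence of letters $\ell=(\ell_j)_{j\geq1}$, put
\[
[k;\ell]=k+\sum_{j=1}^\infty c(\ell_j)R^{-j}\in(k,k+1).
\]
This point determines $k$ and $\ell$, because the codes are distinct and lie in $[24,R-24]$.

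\begin{lemma}\label{lem:Z}
The set $Z$ consists of the following points.
\begin{enumerate}
\item The points $[k;\ell]$, where $k$ is a checking state that accepts $\ell$.
\item The points $[k;\ell]$, where $k$ is a main state that accepts $\ell$ and the following holds. Suppose a marker occurs at step $n$ and leads to the state $M_i$. If there is a next marker, at step $n'$, then $t_{n'-n}$ has type $i$. If there is one more after that, at step $n''$, then $t_{n''-n}$ has flag $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $x$ lies in the special interval of a transition $k\to k'$ on the letter $\ell_1$. Then $x=k+(c(\ell_1)+y)/R$ with $0<y<1$, and the transition child of $x$ is $k'+y$. It follows that $x$ and all its successive transition children lie in special intervals if and only if $x=[k;\ell]$ for some state $k$ that accepts $\ell$.

Checking states lead only to checking states and have no branching digits. This proves (1).

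Now let $k$ be a main state accepting $\ell$, so that $\ell_j=(s_j,0)$ for all $j$. Branching children arise exactly at the markers. If the marker at step $n$ leads to $M_i$, then by \eqref{eq:tau} the branching child is
\[
B_i+\sum_{j=1}^\infty c(s_{n+j},0)R^{-j}+\tau=\big[B_i;\,(s_{n+j},t_j)_{j\geq1}\big].
\]
By (1), this point is exceptional if and only if $B_i$ accepts $(s_{n+j},t_j)_{j\geq1}$. By (T3) and (T4), that is the condition in (2).
\end{proof}

We call the points in (2) \emph{main points}. Each main point determines a path of transitions among the main states.

\begin{proposition}\label{prop:ball}
Let $x\in Z$, and let $W_n(x)$ be the product of the probabilities of the first $n$ transition digits along its path. Put $r_0=1/(2R^2)$. There is a constant $c_0>0$ such that, for all $n$,
\[
c_0W_n(x)\leq\mu_\tau(B(x,r_0R^{-n}))\leq(n+1)W_n(x).
\]
Consequently, $\dim\mu_\tau(x)=\lim_n\frac{-\log W_n(x)}{n\log R}$ whenever this limit exists.
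\end{proposition}

\begin{proof}
Let $x\in Z\cap I_m$ and $r\leq r_0$. By Lemma \ref{lem:Z}, $Rx-m\in[1/R,1-1/R]$. Hence
\[
B(Rx,Rr)\subseteq\Big[m+\frac1{2R},\,m+1-\frac1{2R}\Big].
\]
If $d$ is not designated for $x$, then $[d,d+12]$ is disjoint from $(m,m+1)$. For fillers this is the definition. For balancing digits it holds because $d+12<R+12$. For the digits belonging to another special integer $m'$ it holds because $[d,d+12]\subseteq[m'-11,m'+11]$.

Thus only designated digits contribute to \eqref{eq:ball}. Designated children of $x$ are again in $Z$, so we may iterate and obtain
\[
\mu_\tau(B(x,r_0R^{-n}))=\sum p_{d_1}\cdots p_{d_n}\,\mu_\tau(B(y,r_0)).
\]
Here the sum is over the sequences $d_1,\dots,d_n$ of successively designated digits, and $y\in Z$ is the resulting descendant.

One sequence uses only transition digits and has weight $W_n(x)$. This gives the lower bound. Every other sequence uses a branching digit at exactly one step, which determines the sequence. From that step on all its digits have the minimal probability $w$, so its weight is at most $W_n(x)$. This gives the upper bound.
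\end{proof}

\begin{corollary}\label{cor:dim}
Let $x\in Z$.
\begin{enumerate}
\item If $x$ is not a main point, then $\dim\mu_\tau(x)=b$.
\item If $x$ is a main point and the steps taken from $M_3$ or $M_4$ have density $u$ along its path, then $\dim\mu_\tau(x)=(1-u)a+ub$.
\end{enumerate}
In particular, a main point with finitely many markers has local dimension $a$ or $b$.
\end{corollary}

\section{Sets of local dimensions and spectra}\label{sec:main}

\subsection{The choice of $\tau$}

By Lemma \ref{lem:Z}, the digits of $\tau$ control the gaps between markers and the sums of two consecutive gaps. If the permitted gaps have distinct pairwise sums, this amounts to controlling which gap may follow which.

\begin{lemma}\label{lem:tape}
Let $\mathcal G\subseteq[0,1]^2$ be a non-empty analytic set. There is an irrational $\tau$ of the form \eqref{eq:tau} with the following properties.
\begin{enumerate}
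\item Along the path of any main point with infinitely many markers, the markers have density zero. Moreover, there is $(u,y)\in\mathcal G$ such that the steps taken from $M_3$ or $M_4$ have density $u$, and the steps taken from $M_2$ or $M_4$ have density $y$.
\item For each $(u,y)\in\mathcal G$ there are an initial main state and an infinite set of marker positions that give these densities, and such that every choice of the other letters allowed by \textup{(T2)} gives a main point.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi:\mathbb N^{\mathbb N}\to\mathcal G$ be a continuous surjection. For a finite sequence $\sigma$ of natural numbers, let $\phi(\sigma)$ be the value of $\phi$ at $\sigma$ followed by zeros. Enumerate the finite sequences, beginning with the empty one, and let $\Sigma_n$ consist of the first $n$ of them. For $(u,y)\in[0,1]^2$, put
\[
\pi_1=(1-u)(1-y),\quad\pi_2=(1-u)y,\quad\pi_3=u(1-y),\quad\pi_4=uy .
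\]
These sum to $1$, and $\pi_3+\pi_4=u$, $\pi_2+\pi_4=y$.

\emph{A graph.} The vertices are the triples $(n,\sigma,i)$ with $n\geq1$, $\sigma\in\Sigma_n$ and $1\leq i\leq4$. We call $n$ the level and $i$ the type of the vertex. The edges are
\begin{align*}
(n,\sigma,i)&\to(n,\sigma,i+1)&&\text{for }i\leq3,\\
(n,\sigma,4)&\to(n+1,\sigma',1)&&\text{if }\sigma'\in\Sigma_{n+1}\text{ equals or extends }\sigma .
\end{align*}
Along an infinite path, let $\sigma_n$ be the finite sequence at level $n$. The $\sigma_n$, followed by zeros, converge in $\mathbb N^{\mathbb N}$. Hence $\phi(\sigma_n)$ converges to a point of $\mathcal G$, which we call the limit of the path. Every point $\phi(\omega)$ of $\mathcal G$ is the limit of a path starting at level $1$: let $\sigma_n$ be the longest prefix of $\omega$ that lies in $\Sigma_n$.

\emph{Lengths.} We assign distinct positive integers $L(z)$ to the vertices so that, for $z=(n,\sigma,i)$,
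\begin{equation}\label{eq:length}
n^6<L(z)-\pi_i(\phi(\sigma))\,n^7\leq100n^6,
\end{equation}
and so that
\begin{equation}\label{eq:sidon}
L(z_1)+L(z_2)=L(z_3)+L(z_4)\quad\Longrightarrow\quad\{z_1,z_2\}=\{z_3,z_4\}.
\end{equation}
This is done greedily, in order of increasing level. When a vertex of level $n$ is reached, fewer than $2n(n+1)\leq4n^2$ lengths have been chosen. The new length must avoid the numbers $l+l'-l''$ and $(l+l')/2$ formed from earlier lengths. These exclude at most $64n^6+16n^4\leq80n^6$ integers, whereas \eqref{eq:length} allows $99n^6$.

\emph{The digits of $\tau$.} Let $t_j$ have type $i$ if $j=L(z)$ for a vertex $z$ of type $i$, and type $0$ if $j$ is not a length. Let $t_j$ have flag $1$ exactly when $j=L(z)+L(z')$ for some edge $z\to z'$. The set of lengths is infinite, and by \eqref{eq:sidon} it contains no three-term arithmetic progression. So $(t_j)$ is not eventually periodic, and $\tau$ is irrational.

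\emph{Proof of} (1). Consider a main point with markers at steps $n_1<n_2<\cdots$. By Lemma \ref{lem:Z}, each gap $n_{j+1}-n_j$ equals $L(z_j)$ for a unique vertex $z_j$. If $z_j$ has type $i$, then the steps $n_j+1,\dots,n_{j+1}$ are taken from $M_i$. In particular, the type of $z_{j+1}$ exceeds that of $z_j$ by one, modulo $4$.

The same lemma gives $L(z_j)+L(z_{j+1})=L(z)+L(z')$ for some edge $z\to z'$. By \eqref{eq:sidon}, $\{z_j,z_{j+1}\}=\{z,z'\}$. The type also increases by one along an edge, so $z_j=z$ and $z_{j+1}=z'$. Thus $(z_j)$ is a path in the graph. Let $(u,y)\in\mathcal G$ be its limit.

By \eqref{eq:length}, for large $n$ the four gaps of level $n$ contain $n^7+O(n^6)$ steps in total, and $(\pi_i(u,y)+o(1))n^7$ of these are taken from $M_i$. Since $n^7=o(\sum_{j<n}j^7)$, the steps taken from $M_i$ have density $\pi_i(u,y)$. The gaps tend to infinity, so the markers have density zero.

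\emph{Proof of} (2). Take a path $(z_j)$ with limit $(u,y)$ that starts at the vertex of level $1$ and type $1$. Start in the state $M_4$, place a marker at step $1$, and let the successive gaps between markers be $L(z_1),L(z_2),\dots$. The condition in Lemma \ref{lem:Z}(2) holds, whatever letters are chosen from (T2) at the other steps. The densities were computed above.
\end{proof}

\subsection{The main theorem}

We write $\dim_P$ for packing dimension.

\begin{theorem}\label{thm:main}
Let $F:(a,b)\to[0,\gamma]\cup\{-\infty\}$ be upper semianalytic. There is an irrational $\tau\in(0,1)$ such that $\mu=\mu_\tau$ has the following properties.
\begin{enumerate}
\item It is an equicontractive self-similar measure with regular probabilities and a continuous density, and its support is an interval.
\item Its local dimension exists at every point of the support.
\item Its set of local dimensions is $\{1,a,b\}\cup\{\alpha\in(a,b):F(\alpha)\geq0\}$.
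\item $\dim_HE_\mu(\alpha)=\dim_PE_\mu(\alpha)=F(\alpha)$ for all $\alpha\in(a,b)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\alpha(u)=(1-u)a+ub$. For real $c$, let
\[
U_c=\{u\in[0,1]:a<\alpha(u)<b\text{ and }F(\alpha(u))>c\}.
\]
These sets are analytic, and hence so is
\[
\mathcal G=\{(0,0)\}\ \cup\ (U_{-1}\times\{0\})\ \cup\bigcup_{r\in\mathbb Q\cap[0,1]}(U_{\gamma_0r}\times[0,r]).
\]
Since $F\leq\gamma\leq\gamma_0$, whenever $a<\alpha(u)<b$ we have
\begin{equation}\label{eq:sup}
F(\alpha(u))=\sup\{\gamma_0y:(u,y)\in\mathcal G\},
\end{equation}
where the supremum of the empty set is $-\infty$. Let $\tau$ be given by Lemma \ref{lem:tape}.

Part (1) was proved in Section \ref{sec:family} and Corollary \ref{cor:one}. By \eqref{eq:ends} and Corollaries \ref{cor:one} and \ref{cor:dim}, every point of $[0,12]$ has local dimension $1$, $a$ or $b$, except possibly the main points with infinitely many markers. By Lemma \ref{lem:tape} and Corollary \ref{cor:dim}, the local dimension exists at those points too, and the values it takes there are exactly the numbers $\alpha(u)$ with $(u,y)\in\mathcal G$. These include $\alpha(0)=a$. The values $1$ and $b$ are attained at the plain points and at the endpoints. This proves (2) and (3).

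For (4), let $\alpha=\alpha(u)\in(a,b)$. By (3) we may assume that $F(\alpha)\geq0$.

\emph{Lower bound.} Let $(u,y)\in\mathcal G$, and fix the initial state and the markers as in Lemma \ref{lem:tape}(2). At the remaining steps there are $N$ choices of letter in the states $M_2$ and $M_4$, and one choice in the other two. All the resulting points lie in $E_\mu(\alpha)$. Make the choices independently and uniformly. This defines a measure on $E_\mu(\alpha)$ that gives each $R$-adic interval of length $R^{-n}$ mass at most $N^{-(y+o(1))n}$, uniformly in the interval. By the mass distribution principle, $\dim_HE_\mu(\alpha)\geq\gamma_0y$. Now \eqref{eq:sup} gives $\dim_HE_\mu(\alpha)\geq F(\alpha)$.

\emph{Upper bound.} Fix $0<\varepsilon<1/2$. Let $E_k$ be the set of main points such that, for every $n\geq k$, the first $n$ steps include at most $\varepsilon n$ markers and at most $(F(\alpha)/\gamma_0+\varepsilon)n$ steps taken from $M_2$ or $M_4$. By Lemma \ref{lem:tape}(1) and \eqref{eq:sup}, $E_\mu(\alpha)\subseteq\bigcup_kE_k$.

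The first $n$ letters of a main point are determined by its initial state, the positions of its markers, and the letters read in $M_2$ and $M_4$. So, for $n\geq k$, the set $E_k$ is covered by at most
\[
4\,e^{h(\varepsilon)n}N^{(F(\alpha)/\gamma_0+\varepsilon)n}
\]
intervals of length $R^{-n}$, where $h(\varepsilon)=-\varepsilon\log\varepsilon-(1-\varepsilon)\log(1-\varepsilon)$. Hence the upper box dimension of $E_k$ is at most $F(\alpha)+\varepsilon+h(\varepsilon)/\log R$. The same bound holds for $\dim_PE_\mu(\alpha)$, and we let $\varepsilon\to0$.
\end{proof}

Together with Proposition \ref{prop:nec}, the theorem gives the two characterizations stated in the introduction.

\begin{corollary}\label{cor:sets}
Suppose $A\subseteq(1,\infty)$ has a least and a greatest element. Then $\{1\}\cup A$ is the set of local dimensions of a self-similar measure on $\mathbb R$ if and only if $A$ is analytic. In particular, every non-empty compact subset of $(1,\infty)$ occurs as $A$.
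\end{corollary}

\begin{proof}
Necessity is Proposition \ref{prop:nec}(1). For sufficiency, take $a=\min A$, $b=\max A$ and $\gamma=0$. Let $F=0$ on $A\cap(a,b)$ and $F=-\infty$ on the rest of $(a,b)$.
\end{proof}

\begin{corollary}\label{cor:spectra}
Let $1<a<b<\infty$. A function $F:(a,b)\to[0,1]\cup\{-\infty\}$ is the restriction to $(a,b)$ of the spectrum of a self-similar measure with a continuous density if and only if $F$ is upper semianalytic and $\sup F<1$.
\end{corollary}

\begin{example}
For $a=2$, $b=3$ and $\gamma=1/10$ we may take $N=2$, so that the contraction factor is $1/816$. As $\tau$ varies, the set of local dimensions of $\mu_\tau$ takes every value $\{1\}\cup A$ with $A$ analytic and $\{2,3\}\subseteq A\subseteq[2,3]$. Thus it can have infinitely many isolated points, be countable and dense in $[2,3]$, or fail to be Borel. In the same family, the spectrum on $(2,3)$ can be the strictly convex function $(\alpha-2)^2/10$. It can also equal $1/10$ at the rationals and $0$ at the irrationals.
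\end{example}

\begin{remark}
When $\tau$ is rational, all the digits are rational, so $\mu_\tau$ is of finite type by \cite[Theorem 2.9]{NW}. After rescaling, it then satisfies all the assumptions of \cite{HHM}. So each measure in Theorem \ref{thm:main} is a limit of such measures, all with the same contraction factor and the same probabilities.
\end{remark}

\begin{remark}
The theorem does not prescribe the dimensions of the level sets at the two values $a$ and $b$. Nor does it concern local dimensions below one, where the results of \cite{F} apply to every self-similar measure.
\end{remark}

\section{Exponential separation}\label{sec:esc}

The systems used so far have exact overlaps. We now remove them. Recall from \cite{Ho,Sh2} that an equicontractive system has \emph{exponential separation} if there is $c>0$ such that, for infinitely many $n$,
\[
|S_{d_1}\circ\cdots\circ S_{d_n}(0)-S_{d'_1}\circ\cdots\circ S_{d'_n}(0)|\geq c^n
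\]
for all distinct words $(d_j)$ and $(d_j')$ of length $n$. This rules out exact overlaps.

\begin{notation}
Call the fillers and the balancing digits \emph{free}. For a vector $\epsilon=(\epsilon_d)$ indexed by the free digits, replace each free digit $d$ by $d+\epsilon_d$. Keep the other digits and all the probabilities. We write $\mu_{\tau,\epsilon}$ for the resulting measure.
\end{notation}

The designated digits are unchanged, so the set $Z$ is unchanged too.

\begin{theorem}\label{thm:esc}
Let $F$ and $\tau$ be as in Theorem \ref{thm:main}. There is $\eta>0$ such that the following hold.
\begin{enumerate}
\item If $\max|\epsilon_d|\leq\eta$, then the support of $\mu_{\tau,\epsilon}$ is an interval. Its local dimensions in $[a,\infty)$ form the set $\{a,b\}\cup\{F\geq0\}$, and its spectrum on $(a,b)$ is $F$.
\item For Lebesgue almost every such $\epsilon$, the system has exponential separation.
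\end{enumerate}
\end{theorem}

\begin{proof}
Write $\nu=\mu_{\tau,\epsilon}$. Take $\eta<1/(4R)$ so small that the digits remain distinct and keep their order. We will decrease $\eta$ further below.

(1) The convex hull $[x_-,x_+]$ of $\operatorname{supp}\nu$ has $|x_-|\leq\eta/(R-1)$ and $|x_+-12|\leq\eta/(R-1)$. The local dimension at both endpoints is $b$. In the proof of Proposition \ref{prop:ball}, the intervals $[d,d+12]$ of the non-designated digits were at distance at least $1/(2R)>2\eta$ from the ball under consideration. So that proof applies to $\nu$. Hence $Z\subseteq\operatorname{supp}\nu$, and $\dim\nu(x)=\dim\mu_\tau(x)$ for all $x\in Z$. It remains to show that
\begin{equation}\label{eq:fast}
x\in\operatorname{supp}\nu\quad\text{and}\quad\overline{\dim}\,\nu(x)<a\qquad\text{for all }x\in(x_-,x_+)\setminus Z .
\end{equation}

Let $J=[3/(2R),\,1+2/R]$. This interval has length greater than one, and
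\[
RJ=[3/2,R+2]\subseteq\bigcup_{d=1}^{R+1}(\operatorname{int}J+d).
\]
By compactness, the inclusion persists for the perturbed heavy digits if $\eta$ is small. Thus every $y\in J$ has a child in $J$ given by a heavy digit. It follows that $J\subseteq\operatorname{supp}\nu$, and by \eqref{eq:heavy} that $\nu(B(y,14R^{-n}))\geq(4R)^{-n}$. By \eqref{eq:R},
\[
\overline{\dim}\,\nu(y)\leq\frac{\log 4R}{\log R}<a\qquad(y\in J).
\]
So it suffices to show that each $x$ in \eqref{eq:fast} has a descendant in $J$.

Let $Y$ be the compact set obtained by removing the special intervals from $[R^{-2},12-R^{-2}]$. In the unperturbed system, every point of $Y$ has a plain descendant, by Lemma \ref{lem:escape}. Since $|J|>1$, Lemma \ref{lem:plain} shows that every plain point has a child in $\operatorname{int}J$. For a fixed word, the condition that the corresponding descendant lies in $\operatorname{int}J$ is open in the point and in $\epsilon$. By compactness, for small $\eta$ every point of $Y$ has a descendant in $J$ in the perturbed system.

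Now let $x\in(x_-,x_+)\setminus Z$. If $x$ lies in a special interval, it has a descendant in $(1,11)$ that lies in none, and this descendant is in $Y$. If $x<R^{-2}$, we apply the least digit repeatedly. Each application multiplies the distance to $x_-$ by $R$, and the first descendant that is at least $R^{-2}$ lies in $[R^{-2},1]\subseteq Y$. The case $x>12-R^{-2}$ is symmetric. In the remaining case $x\in Y$. This proves \eqref{eq:fast}.

(2) For distinct words $(d_j)$ and $(d'_j)$ of length $n$ in the perturbed digits, put
\[
\Delta=\sum_{j=1}^n(d_j-d_j')R^{n-j}.
\]
We need a lower bound on $|\Delta|$ that is exponential in $n$ and uniform in the words, for infinitely many $n$.

Suppose first that some free digit does not occupy the same positions in the two words. Then $\Delta$ is an affine function of $\epsilon$, and the coefficient of the corresponding $\epsilon_d$ is a non-zero integer. With $\kappa=1/(2(\#\mathcal D)^2)$, the set of $\epsilon$ in the cube for which $|\Delta|\leq\kappa^n$ has measure $O(\kappa^n)$. There are at most $(\#\mathcal D)^{2n}$ pairs of words. By the Borel--Cantelli lemma, for almost every $\epsilon$ we have $|\Delta|>\kappa^n$ for all such pairs, once $n$ is large.

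Otherwise the free digits cancel, and $\Delta=p-q\tau$ with integers $p$ and $q$, where $|q|<R^n$. Here $q=0$ exactly when the two words have branching digits in the same positions.

Suppose $q\neq0$. Let $Q$ be the denominator of a continued fraction convergent of the irrational number $\tau$, and let $n$ satisfy $R^n\leq Q<R^{n+1}$. The best approximation property of convergents gives $|\Delta|>1/(2Q)>R^{-n-1}/2$. As $Q$ varies, this covers infinitely many $n$.

Finally, suppose $q=0$. We claim that $p\neq0$, so that $|\Delta|\geq1$. Each digit that is not free has the form $Rk+c-k'$ or $Rk+c-k'-\tau$, where $k,k'$ are states and $c$ is a code. Let $k_j$, $c_j$ and $k_j'$ denote the \emph{differences} of these quantities between the two words at position $j$. Take them to be zero at the positions of free digits, and put $k_{n+1}=0$. Then
\[
p=R^nk_1+\sum_{j=1}^nR^{n-j}(c_j-k_j'+k_{j+1}).
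\]
Each bracket has absolute value at most $(R-48)+18<R$. If $p=0$, then reducing modulo $R$ repeatedly shows that all the brackets vanish and that $k_1=0$. Since $c_j$ is a multiple of $24$ and $|k_j'-k_{j+1}|\leq18$, we get $c_j=0$ and $k_{j+1}=k'_j$ for all $j$.

A digit that is not free is determined by $k$, by $c$, and by whether it is a branching digit. So $k_j=0$ implies that the two words agree at position $j$, and hence that $k_{j+1}=k_j'=0$. By induction the words are equal, a contradiction.
\end{proof}

\begin{remark}
We do not claim that the perturbed measures have continuous densities, and Theorem \ref{thm:esc} does not determine their local dimensions below $a$. It does show that exponential separation, which determines the $L^q$-spectrum for $q>0$ \cite{Sh2,BF}, leaves the spectrum on $(a,b)$ free to be any upper semianalytic function with supremum less than one.
\end{remark}

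\end{document}
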